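\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmnn}{Theorem}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{A Short Proof of the Gross--Kohnen--Zagier Type Theorem for
Higher-Codimensional Heegner Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Gross, Kohnen, and Zagier showed in \cite{GKZ} that the classes of Heegner
divisors in the Jacobian of a modular curve have a modular generating series, of
weight $\frac{3}{2}$. Borcherds \cite{B2} traced this back to a duality. A power
series is modular once its coefficients satisfy one linear relation for every
weakly holomorphic form of the complementary weight, and the automorphic
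products of \cite{B1} provide these relations. Zemel \cite{Ze1} extended the
result to $m$-divisors, which are divisors with coefficients in the $m$th
symmetric power of a lattice of signature $(2,b_{-})$. For $b_{-}=1$ they
represent Heegner cycles of codimension $m+1$ in the Kuga--Sato type variety
$W_{2m}$ over a modular or Shimura curve. Our purpose is to give a short proof
of his main result, Theorem 4.6 of \cite{Ze1}:

\begin{thmnn}
Let $L$ be an even lattice of signature $(2,b_{-})$, and let $m\geq1$. Modulo
strongly principal $m$-divisors, the Heegner $m$-divisors of $L$ span a
finite-dimensional rational vector space, and their generating series is a cusp
form of weight $1+\frac{b_{-}}{2}+m$. In particular, the generating series of
the classes of Heegner cycles in $W_{2m}$ has weight $\frac{3}{2}+m$.
\end{thmnn}

A relation is now given by an automorphic form of weight $m$ with prescribed
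singularities, a prescribed Laplace eigenvalue, and algebraic Fourier
coefficients. We keep the duality of \cite{B2}, and we take this form to be the
theta integral introduced in \cite{Ze1}. Almost all the work lies in
establishing its properties. In \cite{Ze1} they are extracted from the general
theory of \cite{B1}, by way of Casimir operators, lifts on a Lorentzian lattice,
Bessel functions, and cancellations in multiple binomial sums. We use none of
these, and argue from the definition of the integral as follows.

\begin{enumerate}[$(i)$]
\item The differential equation of the kernel is checked at one point, in
coordinates in which the Laplacian is Euclidean at that point.
\item Characteristics along an isotropic line turn the integrand into an
invariant function on $\mathcal{H}\times\mathbb{R}^{2}/\mathbb{Z}^{2}$, whose
Fourier series unfolds the integral. Every resulting term is a derivative of one
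elementary integral. That integral is holomorphic on one side of a wall and
anti-holomorphic on the other, which gives the shape of the expansion and its
algebraicity at once.
\item The lift for a lattice without isotropic vectors is the restriction of a
single lift for a larger lattice. The input of the latter is built from the two
standard weak Jacobi forms of index 1.
\end{enumerate}

Apart from textbook facts, we quote three results: the transformation law of
theta functions, the duality of \cite{B2}, and the rationality theorem of
\cite{McG}. They are stated in Theorems \ref{theta} and \ref{dual}, and
\cite{Ze1} uses them as well. We assume no result about singular theta lifts.

Section \ref{Ker} treats the theta kernel and Section \ref{Lift} the lift.
Section \ref{Rels} recalls the class groups of \cite{Ze1}, proves the theorem,
and compares the argument with earlier ones.

\section{The Theta Kernel and its Differential Equation \label{Ker}}

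This Section fixes the notation and shows that the kernel intertwines two
Laplacians. Throughout, $L$ is an even lattice of signature $(2,b_{-})$ with
$b_{-}\geq1$, its dual is $L^{*}$, and $V=L_{\mathbb{R}}$. We fix $m\geq1$ and
put
\[\beta=\tfrac{b_{-}}{2},\qquad k=1-\beta-m,\qquad\kappa=1-\beta+m.\]
We write $\lambda^{2}=(\lambda,\lambda)$ and $\e(t)=e^{2\pi it}$. For
$\tau=x+iy$ in the upper half-plane $\mathcal{H}$ we set $q=\e(\tau)$ and
$d\mu=dxdy/y^{2}$.

\subsection{Automorphic Forms on Grassmannians}

Let $P$ be one component of the set of $Z_{V}\in V_{\mathbb{C}}$ with
$Z_{V}^{2}=0$ and $N:=\frac{1}{2}(Z_{V},\overline{Z_{V}})>0$. Then
$G(V)=P/\mathbb{C}^{*}$ is the Grassmannian of positive planes in $V$. Let
$\Gamma$ have finite index in the group of those automorphisms of $L$ which
preserve $P$ and act trivially on $L^{*}/L$. An \emph{automorphic form of weight
$m$} is a $\Gamma$-invariant function on $P$, possibly singular, with
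$\Phi(tZ_{V})=t^{-m}\Phi(Z_{V})$ for $t\in\mathbb{C}^{*}$.

Choose a local holomorphic section of $P\to G(V)$ and local holomorphic
coordinates, and let $g^{ab}$ be the inverse of the metric
$-\partial_{a}\overline{\partial}_{b}\ln N$. The weight $m$ Laplacian is
\begin{equation}
\Delta^{G}_{m}\Phi=2N^{-m}\sum_{a,b}g^{ab}\,\partial_{a}
\big(N^{m}\overline{\partial}_{b}\Phi\big). \label{LapG}
\end{equation}
This does not depend on the coordinates. Multiplying the section by a
holomorphic function $t$ multiplies both $\Phi$ and \eqref{LapG} by $t^{-m}$, so
the operator does not depend on the section either.

Given isotropic $z,\zeta\in V$ with $(z,\zeta)=1$, let
$K_{\mathbb{R}}=\{z,\zeta\}^{\perp}$. The section
$Z_{V}=Z+\zeta-\frac{Z^{2}}{2}z$ identifies $G(V)$ with the set of $Z=X+iY$ in
$K_{\mathbb{R}}+i\mathcal{C}$, where $\mathcal{C}$ is a cone of positive
vectors, and here $N=Y^{2}$. In an orthogonal basis with norms
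$\varepsilon_{a}=\pm1$ one finds
$g^{ab}=4y_{a}y_{b}-2\varepsilon_{a}\delta_{ab}Y^{2}$. Thus \eqref{LapG} is the
operator used in \cite{Ze1}, namely
\[8\sum_{a,b}y_{a}y_{b}\partial_{a}\overline{\partial}_{b}
-4Y^{2}\sum_{a}\varepsilon_{a}\partial_{a}\overline{\partial}_{a}
-4im\sum_{a}y_{a}\overline{\partial}_{a}.\]

For $\lambda\in V$ define
\[h_{\lambda}=\frac{(\lambda,\overline{Z_{V}})}{N},\qquad
r_{\lambda}=\frac{|(\lambda,Z_{V})|^{2}}{N},\qquad
\psi_{\lambda}=y^{m+1}h_{\lambda}^{m}\,e^{-2\pi yr_{\lambda}}\,
q^{-\lambda^{2}/2}.\]
The number $r_{\lambda}$ is the norm of the projection of $\lambda$ to the
positive plane, so the quadratic form $2r_{\lambda}-\lambda^{2}$ is positive
definite. For $\lambda\neq0$, the zero set $\lambda^{\perp}\subseteq G(V)$ of
$r_{\lambda}$ is a divisor if $\lambda^{2}<0$, and is empty otherwise.

Let $\rho_{L}$ be the Weil representation of $Mp_{2}(\mathbb{Z})$ on
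$\mathbb{C}[L^{*}/L]=\bigoplus_{\gamma}\mathbb{C}e_{\gamma}$, normalized as in
\cite{B1}, and let $\rho_{L}^{*}$ be its dual. The following consequence of
Poisson summation is Theorem 4.1 of \cite{B1} for the harmonic polynomial
$\overline{h_{\lambda}}^{\,m}$, conjugated and multiplied by $y^{m+1}$.

\begin{thm}
For $\alpha_{1},\alpha_{2}\in V$ put
\[\Psi(\tau;\alpha_{1},\alpha_{2})=\sum_{\lambda\in L^{*}}
\psi_{\lambda+\alpha_{2}}\,
\e\big((\lambda+\tfrac{\alpha_{2}}{2},\alpha_{1})\big)\,e_{\lambda+L}.\]
If $\sigma\in Mp_{2}(\mathbb{Z})$ lies over $\binom{a\ \ b}{c\ \ d}$, then
\[\Psi(\sigma\tau;a\alpha_{1}+b\alpha_{2},c\alpha_{1}+d\alpha_{2})
=(c\tau+d)^{-\kappa}\rho_{L}^{*}(\sigma)\Psi(\tau;\alpha_{1},\alpha_{2}).\]
\label{theta}
\end{thm}

\subsection{Comparing Two Laplacians}

The weight $l$ Laplacian on $\mathcal{H}$ is
$\Delta_{l}=4y^{2-l}\partial_{\tau}y^{l}\partial_{\overline{\tau}}$. Its formal
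transpose with respect to $d\mu$ is
$\Delta_{l}^{t}=4y^{2}\partial_{\overline{\tau}}y^{l}\partial_{\tau}y^{-l}$.

\begin{lem}
For every $\lambda\in V$ we have
$\Delta^{G}_{m}\psi_{\lambda}=4\Delta_{\kappa}^{t}\psi_{\lambda}$.
\label{diffeq}
\end{lem}

\begin{proof}
Represent a given point of $G(V)$ by $v_{0}\in P$ with $N=1$. Let
$v_{1},\ldots,v_{b_{-}}$ be an orthogonal basis of the negative space at this
point, with $v_{a}^{2}=-1$. We use the section
\[Z_{V}(u)=v_{0}+\sum_{a}u_{a}v_{a}
+\frac{1}{4}\Big(\sum_{a}u_{a}^{2}\Big)\overline{v_{0}},\qquad
N=1-\frac{1}{2}\sum_{a}|u_{a}|^{2}+O(|u|^{4}).\]
At $u=0$, Equation \eqref{LapG} reads
$\frac{1}{4}\Delta^{G}_{m}=\sum_{a}\partial_{a}\overline{\partial}_{a}$. The
function $\chi=(\lambda,Z_{V})$ is holomorphic, and at this point
$\sum_{a}|\partial_{a}\chi|^{2}$ equals $\ell:=r_{\lambda}-\lambda^{2}$. Hence
$\frac{1}{4}\Delta^{G}_{m}$ acts there on functions of $\chi$,
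$\overline{\chi}$, and $N$ as
$\ell\,\partial_{\chi}\partial_{\overline{\chi}}-\beta\,\partial_{N}$. Applying
this to $\overline{\chi}^{m}N^{-m}e^{-s|\chi|^{2}/N}$, with $s=2\pi y$, gives
\[\tfrac{1}{4}\Delta^{G}_{m}\psi_{\lambda}
=\big[\ell s(sr_{\lambda}-m-1)+\beta(m-sr_{\lambda})\big]\psi_{\lambda}.\]
In the other variable we have
$y^{\kappa}\partial_{\tau}(y^{-\kappa}\psi_{\lambda})
=\frac{i}{2y}(\ell s-\beta)\psi_{\lambda}$. The operator
$4y^{2}\partial_{\overline{\tau}}$ takes this to
$-\big[\ell s+(\ell s-\beta)(m-sr_{\lambda})\big]\psi_{\lambda}$, which is the
same expression.
\end{proof}

\section{The Singular Theta Lift \label{Lift}}

Here we attach an automorphic form $\Phi_{f}$ to each weakly holomorphic modular
form $f=\sum_{\gamma,n}c_{\gamma,n}q^{n}e_{\gamma}$ of weight $k$ and
representation $\rho_{L}$, and establish the properties needed in Section
\ref{Rels}. For $\lambda\in L^{*}$ we write
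$c(\lambda)=c_{\lambda+L,\lambda^{2}/2}$. A form is called \emph{rational} if
all its Fourier coefficients are rational.

\subsection{Singularities and Eigenvalue}

Let $D=\frac{1}{2\pi i}\partial_{\tau}$, and let
$\delta_{l}=D-\frac{l}{4\pi y}$ be the raising operator in weight $l$. We write
$\delta^{m}$ for $m$ successive raisings. By the usual formula for this
operator, the weight $\kappa$ form $F=\delta^{m}f$ is
\begin{equation}
F=\sum_{j=0}^{m}\frac{p_{j}}{(4\pi y)^{j}}D^{m-j}f,\qquad
p_{j}=\binom{m}{j}\beta(\beta+1)\cdots(\beta+j-1). \label{raise}
\end{equation}
The identities
\begin{equation}
\Delta_{l}=8\pi i\,\delta_{l-2}\,y^{2}\partial_{\overline{\tau}}
=l+8\pi i\,y^{2}\partial_{\overline{\tau}}\,\delta_{l} \label{factor}
\end{equation}
give $\Delta_{l+2}\delta_{l}=\delta_{l}(\Delta_{l}-l)$, and therefore
$\Delta_{\kappa}F=-m(k+m-1)F=m\beta F$.

Denote by $F_{\lambda}$ the component of $F$ at $\lambda+L$, and by
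$\mathcal{F}_{w}$ the part $y\leq w$ of the standard fundamental domain. By
Theorem \ref{theta}, the function
$T_{f}=\sum_{\lambda\in L^{*}}F_{\lambda}\psi_{\lambda}$ is
$SL_{2}(\mathbb{Z})$-invariant. We define
\[\Phi_{f}=\frac{i^{m}}{2}\lim_{w\to\infty}\int_{\mathcal{F}_{w}}T_{f}\,d\mu.\]
In the region $y\geq1$ we integrate over $x$ and put $s=2\pi y$. With
$C_{m}=\frac{1}{2}\big(\frac{i}{4\pi}\big)^{m}$, this gives
\begin{gather}
\Phi_{f}=\frac{i^{m}}{2}\int_{\mathcal{F}_{1}}T_{f}\,d\mu
+\sum_{\lambda\in L^{*}}c(\lambda)\int_{2\pi}^{\infty}H_{\lambda}(s)
\frac{ds}{s}, \label{tail}\\
H_{\lambda}(s)=C_{m}h_{\lambda}^{m}e^{-sr_{\lambda}}
\sum_{j=0}^{m}p_{j}(\lambda^{2}s)^{m-j}. \notag
\end{gather}
Up to an entire function of $r$, the integral
$\int_{2\pi}^{\infty}s^{a-1}e^{-sr}ds$ is $(a-1)!\,r^{-a}$ for an integer
$a\geq1$, and $-\ln r$ for $a=0$. Hence for $r_{\lambda}>0$ we have
\begin{equation}
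\int_{2\pi}^{\infty}H_{\lambda}(s)\frac{ds}{s}
=S_{\lambda}+h_{\lambda}^{m}R_{\lambda}(r_{\lambda}), \label{oneterm}
\end{equation}
where $R_{\lambda}$ is entire and
\begin{equation}
S_{\lambda}=C_{m}h_{\lambda}^{m}\bigg[-p_{m}\ln r_{\lambda}
+\sum_{j=0}^{m-1}p_{j}\,(m-j-1)!
\Big(\frac{\lambda^{2}}{r_{\lambda}}\Big)^{m-j}\bigg]. \label{Sdef}
\end{equation}
Since $h_{\lambda}/r_{\lambda}=1/(\lambda,Z_{V})$, this is term by term the
singularity which Definition 4.3 of \cite{Ze1} prescribes.

\begin{prop}
The divisors $\lambda^{\perp}$ with $c(\lambda)\neq0$ form a locally finite
family. Outside them, $\Phi_{f}$ is a smooth automorphic form of weight $m$ with
$\Delta^{G}_{m}\Phi_{f}=2mb_{-}\Phi_{f}$. Near any point of $G(V)$ the
difference $\Phi_{f}-\sum c(\lambda)S_{\lambda}$ extends smoothly, the sum being
over those $\lambda\neq0$ for which $\lambda^{\perp}$ contains the point.
\label{analytic}
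\end{prop}

\begin{proof}
The series $f$ converges at $\frac{i}{2}$, so that
$c(\lambda)=O(e^{\pi\lambda^{2}/2})$. For $s\geq2\pi$ we get
\begin{equation}
c(\lambda)e^{-sr_{\lambda}}=O\big(e^{-sr_{\lambda}/2}\,
e^{-\pi(2r_{\lambda}-\lambda^{2})/2}\big), \label{bound}
\end{equation}
and the last factor is a Gaussian in $\lambda$. Moreover, $\lambda^{2}$ is
bounded below when $c(\lambda)\neq0$. Hence all but finitely many such $\lambda$
satisfy $r_{\lambda}\geq1$ on a given compact subset of $G(V)$, and their
contribution to \eqref{tail} converges uniformly there with all its derivatives.
We have $H_{0}=0$ since $m\geq1$, and \eqref{oneterm} describes the remaining
terms. This settles the convergence and the singularities. Automorphy holds
because $T_{f}$ is $\Gamma$-invariant and homogeneous of degree $-m$ in $Z_{V}$.

For the eigenvalue, consider the $SL_{2}(\mathbb{Z})$-invariant 1-form
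\[\omega=\sum_{\lambda\in L^{*}}\Big(F_{\lambda}\,y^{\kappa}\partial_{\tau}
(y^{-\kappa}\psi_{\lambda})\,d\tau
+\psi_{\lambda}\,\partial_{\overline{\tau}}F_{\lambda}\,d\overline{\tau}\Big).\]
Lemma \ref{diffeq} and the equation $\Delta_{\kappa}F=m\beta F$ yield
\[d\omega=\sum_{\lambda}\big(\psi_{\lambda}\Delta_{\kappa}F_{\lambda}
-F_{\lambda}\Delta_{\kappa}^{t}\psi_{\lambda}\big)
\frac{d\tau\wedge d\overline{\tau}}{4y^{2}}
=\big(m\beta-\tfrac{1}{4}\Delta^{G}_{m}\big)T_{f}\,
\frac{d\tau\wedge d\overline{\tau}}{4y^{2}}.\]
By Stokes' theorem and invariance, $\int_{\mathcal{F}_{w}}d\omega$ is the
integral of $\omega$ along the top edge $y=w$. This is a sum over
$\lambda\neq0$ of $c(\lambda)h_{\lambda}^{m}e^{-2\pi wr_{\lambda}}$ times a
fixed polynomial in $w^{\pm1}$, $r_{\lambda}$, and $\lambda^{2}$. Away from the
divisors it tends to 0 by \eqref{bound}. Thus
$\Delta^{G}_{m}\Phi_{f}=4m\beta\Phi_{f}$.
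\end{proof}

\subsection{The Expansion at a Cusp}

Let $z\in L$ be primitive and isotropic, and take $\zeta\in L_{\mathbb{Q}}$.
Then $K=(L\cap z^{\perp})/\mathbb{Z}z$ is a lattice in $K_{\mathbb{R}}$. Each
$\lambda\in L^{*}\cap z^{\perp}$ equals $\eta+(\lambda,\zeta)z$ for some
$\eta\in K^{*}$, and modulo $\mathbb{Z}z$ only finitely many $\lambda$ give the
same $\eta$. The hyperplanes $(\eta,Y)=0$ with $\eta\neq0$ and
$c(\lambda)\neq0$ cut $\mathcal{C}$ into \emph{Weyl chambers}.

\begin{thm}
For $Y$ in a Weyl chamber and $Y^{2}$ large enough, $\Phi_{f}(Z)$ equals
\begin{equation}
\varphi(Y)+\sum_{0\leq l\leq j\leq m}\ \sum_{0\neq\rho\in K^{*}}
\frac{A_{j,l,\rho}}{\pi^{j+l}}\frac{(\rho,Y)^{j-l}}{(Y^{2})^{j}}\times
\begin{cases}\e\big((\rho,Z)\big)&(\rho,Y)>0\\
\e\big((\rho,\overline{Z})\big)&(\rho,Y)<0,\end{cases} \label{shape}
\end{equation}
with a function $\varphi$ and constants $A_{j,l,\rho}$ depending on the chamber.
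If $f$ is rational, then these constants are algebraic. \label{Fourier}
\end{thm}

\begin{proof}
\emph{Unfolding.} For a column vector $\xi\in\mathbb{R}^{2}/\mathbb{Z}^{2}$ set
\[T(\tau,\xi)=\sum_{\lambda\in L^{*}}F_{\lambda}\,\psi_{\lambda+\xi_{2}z}\,
\e\big(\xi_{1}(\lambda,z)\big).\]
This smooth function has $T(\tau,0)=T_{f}$, and Theorem \ref{theta} says that
$T(\sigma\tau,\sigma\xi)=T(\tau,\xi)$ for $\sigma\in SL_{2}(\mathbb{Z})$. Expand
it as $\sum_{\nu}T_{\nu}(\tau)\e(\nu\xi)$ over row vectors
$\nu\in\mathbb{Z}^{2}$. The invariance becomes
$T_{\nu\sigma}(\tau)=T_{\nu}(\sigma\tau)$. Letting $\sigma$ run over
representatives for
$\big\{\pm\binom{1\ \ *}{0\ \ 1}\big\}\backslash SL_{2}(\mathbb{Z})$, we obtain
\begin{equation}
T_{f}=T_{(0,0)}(\tau)+\sum_{\sigma}\sum_{n\neq0}T_{(0,n)}(\sigma\tau).
\label{Poincare}
\end{equation}
The Fourier coefficients which occur here are
\[T_{(0,n)}=\sum_{\lambda\in(L^{*}\cap z^{\perp})/\mathbb{Z}z}F_{\lambda}
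\int_{\mathbb{R}}\psi_{\lambda+tz}\,\e(-nt)\,dt.\]
For such $\lambda$ put $\chi=(\lambda,Z_{V})=(\eta,Z)+(\lambda,\zeta)$. Then
\[(\lambda+tz)^{2}=\eta^{2},\qquad h_{\lambda+tz}=\frac{\overline{\chi}+t}{Y^{2}},
\qquad r_{\lambda+tz}=\frac{|\chi+t|^{2}}{Y^{2}}.\]
The integral over $t$ is therefore Gaussian. It equals a polynomial in $n$,
$(\eta,Y)$, $y^{\pm1/2}$, and $(Y^{2})^{\pm1/2}$, multiplied by
\begin{equation}
\e(n\Re\chi)\,q^{-\eta^{2}/2}\exp\bigg(-\frac{\pi n^{2}Y^{2}}{2y}
-\frac{2\pi y(\eta,Y)^{2}}{Y^{2}}\bigg). \label{Gauss}
\end{equation}

Now integrate \eqref{Poincare} over $\mathcal{F}_{w}$. In the cylinder
$\mathbb{Z}\backslash\mathcal{H}$, the sets $\sigma\mathcal{F}_{w}$ fill out the
band $1\leq y\leq w$ and a subset of $\{y\leq1\}$, and this subset exhausts
$\{y\leq1\}$ as $w\to\infty$. Since $y^{\kappa/2}\|F\|$ is invariant and grows
at most exponentially at the cusp, there is a constant $C$ with $F=O(e^{C/y})$
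for $y\leq1$. The form $2(\eta,Y)^{2}/Y^{2}-\eta^{2}$ is positive definite on
$K_{\mathbb{R}}$. So if $\pi Y^{2}>2C$, then \eqref{Gauss} shows that the sum
over $\lambda$ and $n\neq0$ is absolutely integrable on $\{y\leq1\}$.

On the band we integrate over $x$ first. The sum over $n$ contributes at most a
power of $y$. The estimate \eqref{bound} applies with $(\eta,Y)^{2}/Y^{2}$ in
place of $r_{\lambda}$, and for fixed $Y$ in a chamber this quantity is bounded
away from 0 when $\eta\neq0$ and $c(\lambda)\neq0$. Hence the terms with
$\rho:=n\eta\neq0$ converge absolutely as $w\to\infty$. The remaining terms do
not depend on $X$, by \eqref{Gauss}. Their total has a limit because
$\Phi_{f}(Z)$ exists for generic $X$, and we call this limit $\varphi(Y)$. We
have shown that
\begin{equation}
\Phi_{f}(Z)=\varphi(Y)+\sum_{\lambda,n:\ n\eta\neq0}c(\lambda)
\int_{0}^{\infty}\bigg(\int_{\mathbb{R}}H_{\lambda+tz}(s)\,\e(-nt)\,dt\bigg)
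\frac{ds}{s}. \label{unfolded}
\end{equation}

\emph{Evaluation.} Regard $\chi$ as a complex variable and $n$ as a real one,
with $n\Im\chi\neq0$. The formula
$\int_{0}^{\infty}s^{-3/2}e^{-a^{2}s-b^{2}/s}ds=\frac{\sqrt{\pi}}{b}e^{-2ab}$
for $a,b>0$ gives
\[E(\chi,n):=\int_{0}^{\infty}\bigg(\int_{\mathbb{R}}e^{-s|\chi+t|^{2}}
\e(-nt)\,dt\bigg)\frac{ds}{s}=\frac{1}{|n|}\times
\begin{cases}\e(n\chi)&n\Im\chi>0\\ \e(n\overline{\chi})&n\Im\chi<0.\end{cases}\]
We may differentiate under the integral signs, since the inner integral and its
derivatives decay exponentially in $s$ at $\infty$ and in $\frac{1}{s}$ at 0.
The operator $-\partial_{\chi}$ multiplies the integrand by
$s(\overline{\chi}+t)$, and $\overline{\chi}-\frac{\partial_{n}}{2\pi i}$
multiplies it by $\overline{\chi}+t$. After the substitution
$s\mapsto Y^{2}s$, the double integral in \eqref{unfolded} is thus
\[C_{m}\sum_{j=0}^{m}\frac{p_{j}(\eta^{2})^{m-j}}{(Y^{2})^{j}}
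\Big(\overline{\chi}-\frac{\partial_{n}}{2\pi i}\Big)^{j}
(-\partial_{\chi})^{m-j}E(\chi,n).\]
Note that $n\Im\chi=(\rho,Y)$. If this is positive, we move $\e(n\chi)$ to the
left and get
\begin{equation}
\frac{\e(n\chi)}{2^{m+1}}\sum_{j=0}^{m}
\frac{p_{j}(\eta^{2})^{m-j}}{(\pi Y^{2})^{j}}
\Big((\eta,Y)-\frac{\partial_{n}}{4\pi}\Big)^{j}\frac{n^{m-j}}{|n|}.
\label{plus}
\end{equation}
If it is negative, then $\partial_{\chi}E=0$, and the term $j=m$ alone remains:
\begin{equation}
\frac{\e(n\overline{\chi})}{2^{m+1}}\,\frac{p_{m}}{(\pi Y^{2})^{m}}
\Big(-\frac{\partial_{n}}{4\pi}\Big)^{m}\frac{1}{|n|}. \label{minus}
\end{equation}
The exponentials in \eqref{plus} and \eqref{minus} are those of \eqref{shape}
times the root of unity $\e\big(n(\lambda,\zeta)\big)$. By the binomial theorem,
the other factors are rational combinations of the functions
$\pi^{-j-l}(\rho,Y)^{j-l}(Y^{2})^{-j}$ with $0\leq l\leq j\leq m$. Each
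$\rho\neq0$ comes from finitely many pairs $(\lambda,n)$, and both assertions
follow.
\end{proof}

\subsection{Lattices without Isotropic Vectors}

When $L$ has no cusps, algebraicity is defined by restriction from a larger
lattice. Let $\Lambda$ be the lattice generated by one vector of norm $-2m$, so
that $\Lambda^{*}/\Lambda=\mathbb{Z}/2m\mathbb{Z}$. For $a$ in this group put
$\theta_{a}=\sum_{n\equiv a}q^{n^{2}/4m}$. If $g$ has components $g_{a}$, which
may themselves take values in $\mathbb{C}[L^{*}/L]$, we write
$\langle g,\theta\rangle=\sum_{a}g_{a}\theta_{a}$.

\begin{lem}
If $f$ is rational, then there is a rational weakly holomorphic form $f'$, of
weight $k-\frac{1}{2}$ and representation
$\rho_{L\oplus\Lambda}=\rho_{L}\otimes\rho_{\Lambda}$, such that
$\langle\delta^{m}f',\theta\rangle=\delta^{m}f$. \label{contract}
\end{lem}

\begin{proof}
We use the weak Jacobi forms $\phi_{-2,1}(\tau,t)=(2\pi it)^{2}+O(t^{4})$ and
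$\phi_{0,1}(\tau,t)=12+O(t^{2})$ from Section 9 of \cite{EZ}. They have index 1,
weights $-2$ and 0, and integral Fourier coefficients. For $0\leq l\leq m$, the
theta decomposition (Section 5 of \cite{EZ})
\[\phi_{-2,1}^{l}\phi_{0,1}^{m-l}=\sum_{a}g_{l,a}(\tau)
\sum_{n\equiv a}q^{n^{2}/4m}\e(nt)\]
defines a rational weakly holomorphic form $g_{l}$ of weight $-2l-\frac{1}{2}$
and representation $\rho_{\Lambda}$. Comparing coefficients of $t^{2j}$ shows
that $\langle g_{l},D^{j}\theta\rangle$ vanishes for $j<l$, and is a non-zero
rational constant for $j=l$.

Let $u$ be weakly holomorphic of weight $k+2l$ and representation $\rho_{L}$, so
that $g=u\otimes g_{l}$ has weight $k-\frac{1}{2}$. By the Leibniz rule,
\[\langle D^{j}g,\theta\rangle=\sum_{b=0}^{j}(-1)^{b}\binom{j}{b}D^{j-b}
\langle g,D^{b}\theta\rangle.\]
This vanishes for $j<l$, and is a fixed non-zero rational multiple of $u$ for
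$j=l$. Apply \eqref{raise} with $\beta+\frac{1}{2}$ in place of $\beta$, noting
that all its coefficients are positive. It shows that
$\langle\delta^{m}g,\theta\rangle$ is a polynomial in $\frac{1}{4\pi y}$ of
degree at most $m-l$, whose coefficient in that degree is a fixed non-zero
rational multiple of $u$.

Conversely, let a modular form of weight $\kappa$ and representation $\rho_{L}$
be a polynomial in $\frac{1}{4\pi y}$ of degree at most $m-l$, with holomorphic
coefficients. Its coefficient in degree $m-l$ is then modular of weight
$\kappa-2(m-l)=k+2l$. Starting from $\delta^{m}f$, we can therefore remove the
top coefficient for $l=0,1,\ldots,m$ in turn, by subtracting
$\langle\delta^{m}(u_{l}\otimes g_{l}),\theta\rangle$ for a suitable rational
weakly holomorphic $u_{l}$. The form $f'=\sum_{l}u_{l}\otimes g_{l}$ is as
required.
\end{proof}

\begin{prop}
Let $f$ be rational, and let $M=L\oplus\Lambda^{\oplus24}$. There is a rational
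weakly holomorphic form $f_{M}$ of weight $k-12$ and representation $\rho_{M}$,
with coefficients $c_{M}$, such that on a dense open subset of $G(V)$
\[\Phi_{f}=\bigg(\Phi_{f_{M}}-\sum_{0\neq\mu\in M^{*}\cap V^{\perp}}
c_{M}(\mu)S_{\mu}\bigg)\bigg|_{G(V)}.\]
The finite sum consists of the singularities of $\Phi_{f_{M}}$ along the
divisors which contain $G(V)$. \label{embed}
\end{prop}

\begin{proof}
On $G(V)$ we have $\psi_{\lambda+\mu}=\psi_{\lambda}\,q^{-\mu^{2}/2}$ for
$\lambda\in V$ and $\mu\perp V$. So Lemma \ref{contract} says that
$T_{f'}=T_{f}$ there, and 24 applications of it give $f_{M}$ with
$T_{f_{M}}=T_{f}$ on $G(V)$. Write $\Phi_{f_{M}}$ as in \eqref{tail}. By
\eqref{oneterm}, subtracting $S_{\mu}$ replaces the integral of $H_{\mu}$ by
$h_{\mu}^{m}R_{\mu}(r_{\mu})$. This vanishes on $G(V)$ because $h_{\mu}$ does,
and so does $H_{\mu}$ itself. Every other divisor meets $G(V)$ properly. Away
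from these divisors, the restriction is therefore
$\frac{i^{m}}{2}\lim_{w}\int_{\mathcal{F}_{w}}T_{f_{M}}d\mu=\Phi_{f}$.
\end{proof}

\subsection{Meromorphic Images for $b_{-}=1$}

This subsection serves only for Corollary \ref{curves}. Let $b_{-}=1$ and
$\Gamma\subseteq SO(V)$. Identify $V$ with the traceless real $2\times2$
matrices under the trace form, and use the section
$Z_{V}=\binom{Z\ \ -Z^{2}}{1\ \ \ -Z}$ for $Z\in\mathcal{H}$. Then
$N=2(\Im Z)^{2}$, automorphic forms of weight $m$ become modular forms of weight
$2m$, and $\Delta^{G}_{m}=\Delta_{2m}$. A negative vector $\lambda$ has
$\lambda^{\perp}=\{Z_{0}\}$ for some $Z_{0}\in\mathcal{H}$, and there is a real
$\alpha$ with
\[(\lambda,Z_{V})=-\frac{\alpha}{\Im Z_{0}}(Z-Z_{0})(Z-\overline{Z_{0}}),
\qquad\lambda^{2}=-2\alpha^{2}.\]

\begin{lem}
Near $Z_{0}$, the function $\delta_{2m}S_{\lambda}$ differs by a smooth function
from
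\begin{equation}
\frac{i\,m!\,\alpha^{m}}{(4\pi)^{m+1}}
\bigg(\frac{2i\Im Z_{0}}{(Z-Z_{0})(Z-\overline{Z_{0}})}\bigg)^{m+1}.
\label{pole}
\end{equation} \label{poles}
\end{lem}

\begin{proof}
Write $S_{\lambda}=C_{m}h_{\lambda}^{m}U(r)$ with $r=r_{\lambda}$. As
$\delta_{2m}=\frac{1}{2\pi i}N^{-m}\partial_{Z}N^{m}$ and $Nh_{\lambda}$ is
anti-holomorphic, we have
$\delta_{2m}S_{\lambda}=\frac{C_{m}}{2\pi i}h_{\lambda}^{m}U'(r)\partial_{Z}r$.
By \eqref{Sdef}, $rU'(r)$ is $-m!(\lambda^{2}/r)^{m}$ times the Taylor
polynomial of degree $m$ of $(1-r/\lambda^{2})^{-1/2}$. Replacing this
polynomial by the function itself changes $U'$ by a function which is smooth at
$r=0$. With $\epsilon=\big|\frac{Z-Z_{0}}{Z-\overline{Z_{0}}}\big|^{2}$ we have
$-r/\lambda^{2}=4\epsilon/(1-\epsilon)^{2}$, whence
$(1-r/\lambda^{2})^{-1/2}\partial_{Z}\ln r=\partial_{Z}\ln\epsilon$. We are left
with
$-\frac{m!\,C_{m}}{2\pi i}\big(\frac{\lambda^{2}}{(\lambda,Z_{V})}\big)^{m}
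\partial_{Z}\ln\epsilon$, and this is \eqref{pole}.
\end{proof}

\section{Relations among Heegner Cycles \label{Rels}}

We now recall the definitions of Section 4 of \cite{Ze1} and deduce the theorem.

\subsection{Classes of Heegner $m$-Divisors and their Modularity}

An \emph{$m$-divisor of totally negative type} on
$X(\Gamma)=\Gamma\backslash G(V)$ is a locally finite $\Gamma$-invariant sum
$\sum_{\lambda^{2}<0}a_{\lambda}\lambda^{m}\otimes\lambda^{\perp}$, with
$a_{\lambda}\in\mathbb{C}$ and $\lambda^{m}\in Sym^{m}V_{\mathbb{C}}$. The
\emph{Heegner $m$-divisors} are the integral combinations of the sums
\[y_{n,\gamma}^{(m)}=\sum_{\lambda\in L+\gamma,\ \lambda^{2}=-2n}
\lambda^{m}\otimes\lambda^{\perp},\qquad\gamma\in L^{*}/L,\quad n>0.\]

\begin{defn}
Let $\Phi$ be an automorphic form of weight $m$ which satisfies
$\Delta^{G}_{m}\Phi=2mb_{-}\Phi$ outside its singularities.
\begin{enumerate}[$(i)$]
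\item If $L$ has isotropic vectors, then $\Phi$ is \emph{algebraic} if its
expansions at the cusps have the form \eqref{shape} with algebraic constants
$A_{j,l,\rho}$.
\item Otherwise, $\Phi$ is \emph{algebraic} if it is the difference of the
restrictions of two algebraic forms, belonging to lattices of signature
$(2,b_{-}+24)$ which contain $L$, after their singularities along $G(V)$ have
been subtracted.
\end{enumerate}
The $m$-divisor $\sum a_{\lambda}\lambda^{m}\otimes\lambda^{\perp}$ is
\emph{strongly principal} if there is an algebraic $\Phi$ whose singularities
are exactly the terms $a_{\lambda}S_{\lambda}$ along the divisors
$\lambda^{\perp}$. The group of Heegner $m$-divisors modulo the strongly
principal ones is denoted $Heeg^{(m)}_{st}Cl(X(\Gamma))$. \label{classes}
\end{defn}

The two remaining quoted results are as follows.

\begin{thm}
\begin{enumerate}[$(i)$]
\item \emph{(Theorem 3.1 of \cite{B2})} Consider a formal series
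$\sum a_{\gamma,n}q^{n}e_{\gamma}$ over
$0\leq n\in\mathbb{Z}-\frac{\gamma^{2}}{2}$, with complex coefficients
satisfying $a_{-\gamma,n}=(-1)^{m}a_{\gamma,n}$. It is a holomorphic modular
form of weight $2-k$ and representation $\rho_{L}^{*}$ if and only if
$\sum a_{\gamma,n}c_{\gamma,-n}=0$ for every weakly holomorphic $f$ of weight
$k$ and representation $\rho_{L}$.
\item \emph{(\cite{McG})} The space of holomorphic modular forms of any weight
and representation $\rho_{L}$ has a basis with integral Fourier coefficients.
\end{enumerate} \label{dual}
\end{thm}

Dividing by powers of the discriminant function $\Delta(\tau)$, one sees from
$(ii)$ that the weakly holomorphic forms are also spanned by forms with integral
coefficients.

\begin{thm}
The space $Cl=Heeg^{(m)}_{st}Cl(X(\Gamma))\otimes\mathbb{Q}$ has finite
dimension. The series $\sum_{n,\gamma}y_{n,\gamma}^{(m)}q^{n}e_{\gamma}$ is a
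cusp form for $Mp_{2}(\mathbb{Z})$, of weight $1+\frac{b_{-}}{2}+m$ and
representation $\rho_{L}^{*}$, with coefficients in $Cl$. \label{main}
\end{thm}

\begin{proof}
Let $f$ have integral coefficients. By Proposition \ref{analytic}, the form
$\Phi_{f}$ has the required eigenvalue, and its singularities are those attached
to
\[\sum_{\lambda\in L^{*},\ \lambda^{2}<0}c(\lambda)\,
\lambda^{m}\otimes\lambda^{\perp}
=\sum_{n>0,\gamma}c_{\gamma,-n}\,y_{n,\gamma}^{(m)}.\]
If $L$ has isotropic vectors, then $\Phi_{f}$ is algebraic by Theorem
\ref{Fourier}. If not, we use Proposition \ref{embed}. The lattice $M$ is
indefinite of rank at least 5, so it has isotropic vectors, and $\Phi_{f_{M}}$
is algebraic by the first case. Thus $\Phi_{f}$ is algebraic, the second form in
part $(ii)$ of Definition \ref{classes} being 0. In both cases the displayed
$m$-divisor vanishes in $Cl$.

Let $\ell:Cl\to\mathbb{Q}$ be linear. The series
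$\sum\ell(y_{n,\gamma}^{(m)})q^{n}e_{\gamma}$ has no constant term, and
$y_{n,-\gamma}^{(m)}=(-1)^{m}y_{n,\gamma}^{(m)}$. We have just seen that it
pairs to 0 with every integral $f$. By Theorem \ref{dual} it is a rational cusp
form of weight $2-k=1+\frac{b_{-}}{2}+m$. This cusp form determines $\ell$,
because the $y_{n,\gamma}^{(m)}$ span $Cl$. Hence the dual of $Cl$ has finite
dimension, and so does $Cl$. Letting $\ell$ run over a basis of the dual gives
the second assertion.
\end{proof}

For $b_{-}=1$ there is a second class group $Heeg^{(m)}Cl(X(\Gamma))$ in
\cite{Ze1}. One divides by the \emph{principal} $m$-divisors
$\sum a_{\lambda}\lambda^{m}\otimes\lambda^{\perp}$, those for which the
functions \eqref{pole}, multiplied by $a_{\lambda}$, add up to the polar parts
of an algebraic meromorphic modular form of weight $2m+2$. Algebraicity refers
to the $q$-expansion. In the absence of cusps we follow \cite{Ze1} in counting
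the $\delta_{2m}$-images of algebraic automorphic forms as algebraic.

\begin{cor}
For $b_{-}=1$, the series in Theorem \ref{main} is a cusp form of weight
$\frac{3}{2}+m$ with coefficients in
$Heeg^{(m)}Cl(X(\Gamma))\otimes\mathbb{Q}$ as well. \label{curves}
\end{cor}

\begin{proof}
It suffices to show that a strongly principal $m$-divisor, with form $\Phi$, is
principal. By \eqref{factor}, the form $\delta_{2m}\Phi$ is holomorphic outside
the singularities, and Lemma \ref{poles} gives its polar parts. At a cusp, apply
$\delta_{2m}$ to \eqref{shape}. As the result is holomorphic, its $\rho$th
coefficient is a rational multiple of $A_{0,0,\rho}$ for $(\rho,Y)>0$, and is 0
for $(\rho,Y)<0$. The constant term is algebraic too. Indeed, an automorphism of
$\mathbb{C}$ over $\overline{\mathbb{Q}}$ changes the expansion by a constant,
which is modular of weight $2m+2$ for a congruence subgroup and so vanishes.
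\end{proof}

The geometric meaning is the one given in \cite{Be} and \cite{Ze1}. Let $L$ be a
lattice of traceless elements in an indefinite rational quaternion algebra. Then
$X(\Gamma)$ parametrizes Abelian surfaces with quaternionic multiplication, and
$L_{\mathbb{Q}}$ is the complement of the generic divisor classes in their
second cohomology. The points $\lambda^{\perp}$ with $\lambda\in L^{*}$ are the
CM points, and $\lambda$ is a multiple of the normalized class of a CM cycle in
the fiber. Thus $\lambda^{m}\otimes\lambda^{\perp}$ represents the $m$th power
of this cycle, which has codimension $m+1$ in $W_{2m}$. The assertion about
$W_{2m}$ in the Introduction is therefore the case $b_{-}=1$ of the results
above.

\subsection{Comparison with Earlier Work}

The form $\Phi_{f}$ is the one denoted $\frac{i^{m}}{2}\Phi_{L,m,m,0}$ in
\cite{Ze1}. Propositions \ref{analytic}, Theorem \ref{Fourier}, and Lemma
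\ref{poles} reprove statements of that paper. It also describes $\varphi(Y)$,
which the theorem does not require, and it remarks that the differential
equation can be verified by direct differentiation. The use of Stokes' theorem
for the eigenvalue comes from Chapter 4 of \cite{Bru}.

Unfolding singular theta integrals is the method of \cite{HM} and \cite{B1}. The
identity \eqref{Poincare} is a form of Theorem 5.2 of \cite{B1}, or of the
passage to a mixed model of the Weil representation (see \cite{Ku}). The main
saving is in the step after it. We do not decompose the polynomial
$h_{\lambda}^{m}$ along $z$, but produce it by differentiating $E(\chi,n)$, so
that no terms arise which have to be cancelled later. Expansions for general
almost holomorphic inputs are given in \cite{OW}. Related lifts on $X_{0}(N)$
are computed in \cite{ABS}, using Poincar\'{e} series and Whittaker functions.

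The embedding trick is from Section 8 of \cite{B1}. It uses two Niemeier
lattices whose theta series differ by a multiple of $\Delta(\tau)$. Applied to
$f$, it yields the lift of $\Delta\cdot\delta^{m}(f/\Delta)$ instead of that of
$\delta^{m}f$, and \cite{Ze1} cautions that this step needs care. Lemma
\ref{contract} removes the difficulty. We rely here on the fact that the
definition in \cite{Ze1} prescribes no level for the forms on the larger
Grassmannians. By the four squares theorem, $\Lambda^{\oplus24}$ is rationally
isometric to every negative definite Niemeier lattice. So $\Phi_{f_{M}}$ lives
on the Grassmannians of \cite{B1}, with the same cusps, and is automorphic for a
congruence subgroup. The description of restrictions by contraction with a theta
function is a seesaw identity, as in \cite{Vi} and \cite{Ze2}. Embedding
arguments for higher Green functions appear in \cite{Vi} and \cite{Li}. The
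triangular behavior of the forms $\phi_{-2,1}^{l}\phi_{0,1}^{m-l}$ is taken from
Section 9 of \cite{EZ}.

Over modular curves there are also modularity theorems for Heegner cycles under
other equivalence relations. See \cite{BEY} and \cite{DP}, and the recent
preprint \cite{Du} for the Chow group with complex coefficients. Our argument
concerns the class groups of \cite{Ze1}, for all lattices of signature
$(2,b_{-})$, and makes no assertion about rational equivalence.

\end{document}
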